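# The Exact Exponent of Convex Optimization with Unbounded Nonconvex Oracles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimization of a convex function $F$ on a $d$-dimensional convex body when each evaluation carries an adversarial error of size up to $\alpha(F(x)-\min F)+\beta$. Mangoubi and Vishnoi reach accuracy $\varepsilon$ in polynomial time when $\alpha$ and $\beta/\varepsilon$ are $\tilde O(1/d)$, and ask whether the restriction on $\alpha$ is necessary. We show that the complexity grows exponentially in $d$ with base exactly
$$\Gamma=\frac{(1+\alpha)\varepsilon}{(1-\alpha)\varepsilon-2\beta}$$
whenever the denominator is positive. Our algorithm runs in time $\Gamma^d$ times a polynomial in $d$ and in the logarithms of the other parameters, and does not need the minimum value. The factor $\Gamma^d$ is optimal up to a polynomial when $\beta=0$, and for every $\beta$ if the goal is to minimize the noisy function itself. For minimizing $F$ with $\beta>0$, the query complexity is instead $\Gamma^de^{-\Theta(\sqrt d)}$. In particular, polynomial time is possible exactly when $\alpha+\beta/\varepsilon=O(\log d/d)$.

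## 1 Introduction

Many objective functions are convex but can be computed only approximately, and the computed function need not be convex. Let $F:\mathcal K\to\mathbb R$ be convex on a convex body $\mathcal K\subseteq\mathbb R^d$, with minimizer $x^\star$ and minimum value $F^\star$. We use the noise model of Mangoubi and Vishnoi [MV18], in which the error may grow away from the optimum.

**Definition 1.1.** An oracle $\hat F$ has additive and multiplicative noise levels $(\beta,\alpha)$ if
$$|\hat F(x)-F(x)|\le\alpha\,(F(x)-F^\star)+\beta\qquad\text{for all }x\in\mathcal K. \tag{1}$$

One may want to minimize either function.

**Problem 1.** Using $\hat F$, find $\hat x\in\mathcal K$ with $F(\hat x)\le F^\star+\varepsilon$.

**Problem 2.** Using $\hat F$, find $\hat x\in\mathcal K$ with $\hat F(\hat x)\le\inf\hat F+(1-\alpha)\varepsilon$.

Problem 1 is the problem of [MV18]. Problem 2 with $\alpha=0$ is the formulation of [BLNR15, RL16]. Since $\hat F-F^\star\ge(1-\alpha)(F-F^\star)-\beta$, for $\alpha<1$ both are solved by any point with
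$$\hat F(\hat x)\le F^\star+(1-\alpha)\varepsilon-\beta. \tag{2}$$
Throughout, $F$ is $\lambda$-Lipschitz and $B(0,r)\subseteq\mathcal K\subseteq B(0,R)$.

Algorithms for additive noise go back to Applegate and Kannan [AK91]. Belloni, Liang, Narayanan and Rakhlin [BLNR15] use $\tilde O(d^{4.5})$ evaluations when $\alpha=0$ and $\beta=O(\varepsilon/d)$. They also treat noise that decays towards the optimum of a strongly convex function.

The main theorem of [MV18] allows both kinds of noise without strong convexity. It requires $\alpha$ to be below a small constant, $\varepsilon\ge75\beta$, and $\mathcal K$ to have rounded corners. Its running time is polynomial in $d$, $R$, $\lambda$, $1/\varepsilon$, the inverse rounding radius and $e^{\mathsf c\,d(\alpha+\beta/\varepsilon)}$, where $\mathsf c$ is logarithmic in the parameters. That paper leaves open whether $\alpha=\tilde O(1/d)$ is necessary for polynomial time.

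Lower bounds for absolute and relative errors were given by Singer and Vondrák [SV15]. Risteski and Li [RL16] located the additive threshold for polynomial time up to logarithmic factors. The sharpest additive lower bound we know is due to Pasechnyuk-Vilensky, Pavlov, Takáč and Gasnikov [PPTG]. For small $\beta/\varepsilon$ and large $\lambda R/\varepsilon$ it gives about $e^{3d\beta/(8\varepsilon)}$ queries, so it already rules out polynomial time when $\beta/\varepsilon\gg\log d/d$. These works do not determine the exponential rate.

### 1.1 Our contributions

We determine the rate for both kinds of noise, together with the order of the next term.

**Theorem 1.2 (Informal; see Section 4.2).** Suppose $(1-\alpha)\varepsilon>2\beta$, and let $\Gamma=\frac{(1+\alpha)\varepsilon}{(1-\alpha)\varepsilon-2\beta}$. On every convex body, both problems can be solved in time $\Gamma^d\operatorname{poly}(d,\log\frac{\Gamma\lambda R^2}{r\varepsilon})$. Now fix $\alpha$ and $\beta/\varepsilon$, let $R/r$ be polynomial in $d$, and let $\lambda r/\varepsilon$ be a sufficiently large polynomial in $d$. Then the optimal number of queries is as follows.

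| | $\beta=0$ | $\beta>0$ |
|---|---|---|
| Problem 1 | $\Gamma^d\,d^{\pm O(1)}$ | $\Gamma^d\,e^{-\Theta(\sqrt d)}$ |
| Problem 2 | $\Gamma^d\,d^{\pm O(1)}$ | $\Gamma^d\,d^{\pm O(1)}$ |

For small noise, $\log\Gamma\sim2\alpha+2\beta/\varepsilon$. Our bounds are non-asymptotic and place the threshold for polynomial time at $\alpha+\beta/\varepsilon=\Theta(\log d/d)$, which answers the question of [MV18]. The dependence on $R$, $\lambda$ and $1/\varepsilon$ drops from polynomial to polylogarithmic, and the roundness assumption disappears. The range of noise levels is also best possible apart from its endpoint: for fixed levels with $(1-\alpha)\varepsilon<2\beta$, no number of queries solves Problem 1 in large dimension (Section 5.6).

We have not optimized the polynomial factor. In the regime $\alpha=0$, $\beta\le\varepsilon/d$ it is larger than that of [BLNR15]. We also do not determine the constant in $\Theta(\sqrt d)$.

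### 1.2 On knowledge of the minimum value

The main algorithm does not use $F^\star$, and the lower bounds hold even when $F^\star=0$ is known. The extra saving $e^{-\Omega(\sqrt d)}$ assumes $F^\star=0$, as in [MV18]. It concerns queries and not running time.

### 1.3 Short summary of techniques

We replace the Gibbs weight $e^{-\xi\hat F}$ by a power law close to $\hat F^{-d}$. Multiplicative noise changes this weight by the same bounded factor at every height, so the perturbation argument of Holley and Stroock [HS87] loses a single factor $\Gamma^d$. Chains on transformed landscapes have been studied before; see for example [Cho20]. Lee and Valiant [LeV16] combine a logarithmic transformation with contraction towards the minimizer to optimize star-convex functions.

To remove ill-conditioning we adapt the determinant-doubling exchanges of [Len83, AwK04]. The lower bound uses the standard hidden-region argument, as in [SV15, RL16, PPTG], but places the region in a simplex. Its sharpness comes from the self-decomposition of the exponential distribution used by Gaver and Lewis [GL80].

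### 1.4 Organization of the rest of the paper

Section 2 outlines the arguments and Section 3 collects notation and known facts. Section 4 states the algorithm and the main theorem, and Section 5 contains the proofs.

## 2 Overview of Our Contributions

**Reducing to one parameter.** After shifting and rescaling, the oracle $h$ and the convex function $f$ satisfy $\min f=0$ and $h\le f\le\Gamma\max(h,1)$. The goal (2) becomes $h\le1$. Thus both kinds of noise act as a single multiplicative distortion.

**Bounding the hitting time.** Contracting towards $x^\star$ by a factor $1-\tau$ multiplies volume by $(1-\tau)^d$ and multiplies $f$ by at most $1-\tau$. So for $p$ slightly larger than $d$, contraction increases mass under the weight $f^{-p}$. This gives a Hardy inequality, and hence a hitting time bound, for well-conditioned instances.

**Rounding.** The set $\{t(x,1):tf(x)\le1\}$ is convex and unbounded. Each well-conditioned call doubles the volume of a simplex inside it. Eventually a vertex has large $t$, and hence small $f(x)$.

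**The lower bound.** The oracle is constant on a simplex except on a hidden copy scaled by $1/\Gamma$. We position the copy at random so that no point is covered with probability much larger than the volume ratio $\Gamma^{-d}$.

**The second-order term.** Problem 1 does not require the oracle value to certify the answer. When $\beta>0$, exploring the level $\varepsilon(1+c/\sqrt d)$ is cheaper by a factor $e^{\Omega(\sqrt d)}$. Either a suitable center of the explored points already solves the problem, or the low values of $F$ lie in a region of small weight, which can be searched faster.

## 3 Preliminaries

### 3.1 Notation and assumptions

Put $n=d+1$ and $Q=[-1,1]^d$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the maximum norm, and $\mathbf 1$ for the all-ones vector. Vector inequalities are coordinatewise. For a weight $w$, put $w(A)=\int_Aw$.

The oracle is a Borel function, and $\mathcal K$ is given by a membership oracle. The numbers $\alpha,\beta,\varepsilon,\lambda,r,R$ are known. Increasing $\lambda$ if necessary, we assume $\lambda R\ge\varepsilon$. Running time counts oracle calls and operations on real numbers, including uniform sampling.

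### 3.2 A multiscale Metropolis chain

For $z\in Q$ and $\sigma>0$, pick a uniform point of $z+\sigma Q$ and fold it into $Q$ by reflections in the facets. Let $q_\sigma(z,y)$ be the resulting density. It is symmetric, because it is a sum of the unfolded kernel over a group of $\|\cdot\|$-isometries. It is supported on $\|y-z\|\le\sigma$. Comparing the two cubes before folding gives
$$\int\min\{q_\sigma(z,y),q_\sigma(z',y)\}\,dy\ge\tfrac12\qquad\text{if }\|z-z'\|\le\sigma/d. \tag{3}$$

Given $a\in(0,1]$ and $p\ge1$, put $J=1+\lceil\log_2(2p/a)\rceil$ and $q=\frac1J\sum_{j=0}^{J-1}q_{2^{-j}}$. Let $W$ be a weight on $Q$ bounded away from $0$ and $\infty$. The *$W$-chain* proposes $y\sim q(z,\cdot)$ and accepts with probability $\frac12\min(1,W(y)/W(z))$. Its transition operator $P$ is self-adjoint on $L^2(W)$ with spectrum in $[0,1]$. Its Dirichlet form is
$$\mathcal E_W(g)=\langle g,(I-P)g\rangle_W=\frac14\iint(g(z)-g(y))^2\min(W(z),W(y))\,q(z,y)\,dz\,dy.$$
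This form is increasing and homogeneous in $W$.

For $A\subseteq Q$, the killed operator $P_A=1_{A^c}P1_{A^c}$ also has spectrum in $[0,1]$. The function $g_T=P_A^T1_{A^c}$ gives the probability, from each starting point, of avoiding $A$ through time $T$. Since $x^{2T}(1-x)\le\frac1{2T}$ on $[0,1]$,
$$\mathcal E_W(g_T)\le W(Q)/(2T). \tag{4}$$

### 3.3 Known results

These are used only in Section 5.5.

- **(K1)** [CDV09] Let $d\ge2$, and let $\pi$ have a positive density $w$ on a convex body of diameter $D$, with $w^{-1/(d-1)}$ convex. Every measurable partition into nonempty sets $A_1,A_2,A_3$ satisfies $\pi(A_3)\ge\frac{\operatorname{dist}(A_1,A_2)}D\min(\pi(A_1),\pi(A_2))$.
- **(K2)** [LS88] A reversible chain with conductance $\Psi$ has spectral gap $\Omega(\Psi^2)$.
- **(K3)** Let $Y$ be uniform on a convex body in $\mathbb R^d$, with mean $0$ and identity covariance. Then $|Y|\le n$ [KLS95]. For a unit vector $u$, the variable $\langle u,Y\rangle$ has density at most $1$ and is nonnegative with probability at least $1/e$ [LV07]. There is an absolute constant $C_0\ge1$ with $\mathbb P(|Y|>C_0\sqrt d)\le e^{-\sqrt d}$ [Pao06].

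## 4 Our Contribution

### 4.1 Our Algorithm

The innermost routine works on the cube.

> **Algorithm 1 (Power-law walk).** *Input:* an oracle $\hat\phi$ on $Q$, and $G\ge1$, $\eta\in(0,1]$, $\delta\in(0,1)$.
>
> 1. Set $a=\eta/G$, $\nu=1/\log(eG)$, $p=d+\nu$ and $\Pi=384J\,(8dp/(\nu\eta))^2$.
> 2. From a uniform start, run the chain with weight $\max(\hat\phi,a)^{-p}$ for $\lceil\Pi G^p(p\log\frac2a+\log\frac1\delta)\rceil$ steps.
> 3. Return the first state with $\hat\phi\le a$, if there is one.

The next routine searches for $x\in\mathcal K$ with $h(x)\le1$. It uses the following *test* of a point $y\in\mathbb R^n$.

- Accept $y=0$. Reject any other $y$ not of the form $t(x,1)$ with $t>0$ and $x\in\mathcal K$.
- For $y=t(x,1)$, query $h(x)$. If $h(x)\le1$, halt the whole routine and return $x$. Otherwise accept exactly when $th(x)\le1$.

> **Algorithm 2 (Rounding).** *Input:* an oracle $h$ on $\mathcal K$, and $G,M\ge1$, $\delta\in(0,1)$.
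>
> 1. Set $\eta=\frac1{5n^2}$, $G'=\frac{2n+1}{2n-1}G$ and $k_{\max}=\lceil n\log_2(4n^2MR/r)\rceil$. Let $s_j=(1+\frac1{2n})^{-j}$, from $j=0$ up to the first $j$ with $s_j\le\eta/G'$.
> 2. Let $U$ be the matrix with columns $(re_1,1),\dots,(re_d,1),(0,1)$, divided by $2n^2M$.
> 3. Repeat $k_{\max}$ times:
>    - For $\|u\|=1$, define $\hat\phi(u)$ as the largest $s_j$ for which the test rejects $U(\mathbf 1+u/s_j)$, or $0$ if there is none.
>    - Run Algorithm 1 with $(\hat\phi,G',\eta,\delta/k_{\max})$ on each facet of $[-1,1]^n$, identified with $Q$. Fail if no run returns a point.
>    - Take a returned $u$ and an index $i$ with $|u_i|=1$. Replace column $i$ by $U(\mathbf 1+u/\eta)/(2n^2)$.
> 4. Test each column of $U$. Fail if the routine has not halted.

The outer routine guesses how far the current value is from optimal. Put $a_0=(1-\alpha)\varepsilon-2\beta$.

> **Algorithm 3 (Main algorithm).** Start at $x=0$ and perform $\lceil\log_2(4\lambda R/a_0)\rceil$ epochs of the following steps. Then output $x$.
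>
> 1. For each $\gamma=a_0(1+\frac1{4n})^j\le4\lambda R$ with $j=0,1,\dots$, put $\ell=\max(\gamma/2,a_0)$ and $t=(1-\frac1{2n})\ell$. Run Algorithm 2 with
> $$h=\frac{\hat F-\hat F(x)+\gamma}{t},\qquad G=\frac{2n}{2n-1}\Gamma,\qquad M=\frac{8\lambda R}{a_0},$$
> and with $\delta$ divided by the number of epochs.
> 2. Replace $x$ by a point of smallest $\hat F$ among $x$ and the returned points.

### 4.2 Statement of Our Main Theorem

Write $\Gamma(t)=\frac{(1+\alpha)t}{(1-\alpha)t-2\beta}$, so that $\Gamma=\Gamma(\varepsilon)$.

**Theorem 4.1 (Main Theorem).** Let $0\le\alpha<1$, $\beta\ge0$ and $(1-\alpha)\varepsilon>2\beta$.

**(a) Algorithm.** With probability at least $1-\delta$, Algorithm 3 outputs a point satisfying (2). Its running time is
$$\Gamma^d\operatorname{poly}\Big(d,\ \log\frac{\Gamma\lambda R^2}{r\varepsilon\delta}\Big).$$

**(b) Lower bounds.** Let $\mathcal K\supseteq B(0,r)$ be any convex body, and let $\lambda r\ge2\Gamma n^2\varepsilon$. Consider a randomized algorithm that makes at most $T$ queries to $\hat F$ and succeeds with probability at least $2/3$ on every instance with $F^\star=0$. For Problem 2, and for Problem 1 with $\beta=0$,
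$$T+1\ge\frac{\Gamma^d}{300\sqrt n}. \tag{5}$$
For Problem 1 with any $\beta$ and $d\ge16$,
$$T+1\ge\frac{\Gamma(\varepsilon')^{\,d-2\sqrt d}}{300\sqrt n},\qquad\varepsilon'=\frac{\varepsilon}{1-2/\sqrt d}. \tag{6}$$

**(c) Second-order saving.** Suppose $d\ge2$ and $\beta>0$, and that $\mathcal K$ and $F^\star=0$ are known. Put $\omega=\frac{2\beta}{(1-\alpha)\varepsilon}$. For an absolute constant $c>0$, Problem 1 can be solved with probability at least $2/3$ using
$$\Gamma^d\,e^{-c\omega^2\sqrt d}\operatorname{poly}(d,\Gamma,R/r,\lambda R/\varepsilon)$$
queries to $\hat F$.

For fixed noise levels, $\Gamma(\varepsilon')=\Gamma e^{-O(1/\sqrt d)}$, so the table in Theorem 1.2 follows. For noise levels varying with $d$, the logarithm of the numerator in (6) is at least $\frac d2(2\alpha+\beta/\varepsilon)$. Together with (a), this gives the threshold $\Theta(\log d/d)$.

## 5 Proofs

### 5.1 A Hardy inequality

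**Lemma 5.1 (Power-law weights).** Let $0<a\le\eta\le1$, $\nu\in(0,1]$ and $p=d+\nu$. Let $\psi$ be convex on $Q$ and $1$-Lipschitz for $\|\cdot\|$. Suppose $\psi(z^\star)=0$ and $\psi(z)\ge\frac\eta2\|z-z^\star\|$ for all $z$. If $W\ge\max(\psi,a)^{-p}$, then every $g\in L^2(Q)$ vanishing on $\{\psi\le a\}$ satisfies
$$\int_{\{\psi>a\}}g^2\psi^{-p}\le\Pi\,\mathcal E_W(g),\qquad\Pi=384J\Big(\frac{8dp}{\nu\eta}\Big)^2.$$

*Proof.* Write $\|g\|_\psi^2$ for the left side. Put $\tau=\eta/(8dp)$ and $\Theta z=z^\star+(1-\tau)(z-z^\star)$. Convexity gives $\psi(\Theta z)\le(1-\tau)\psi(z)$. Changing variables,
$$\|g\circ\Theta\|_\psi\le(1-\tau)^{(p-d)/2}\|g\|_\psi\le(1-\nu\tau/2)\|g\|_\psi.$$
By the triangle inequality,
$$\|g\|_\psi\le\frac2{\nu\tau}\|g-g\circ\Theta\|_\psi. \tag{7}$$

Fix $z$ with $\psi(z)>a$. Since $\psi(z)\le2$, one of the $J$ scales $\sigma$ lies in $(\frac{\psi(z)}{4p},\frac{\psi(z)}{2p}]$. Then $\|z-\Theta z\|\le2\tau\psi(z)/\eta\le\sigma/d$. By (3),
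$$(g(z)-g(\Theta z))^2\le4\sum_{x\in\{z,\Theta z\}}\int(g(x)-g(y))^2q_\sigma(x,y)\,dy.$$
At every point $x$ or $y$ occurring here, $\max(\psi,a)\le(1+\frac1{2p})\psi(z)$, and so $W\ge\frac12\psi(z)^{-p}$. Define
$$D(x)=\int(g(x)-g(y))^2\min(W(x),W(y))\,q(x,y)\,dy.$$
Since $q_\sigma\le Jq$,
$$\psi(z)^{-p}(g(z)-g(\Theta z))^2\le8J\,(D(z)+D(\Theta z)).$$
Now $\int D=4\mathcal E_W(g)$ and $(1-\tau)^{-d}\le2$. Integration gives $\|g-g\circ\Theta\|_\psi^2\le96J\,\mathcal E_W(g)$, and (7) finishes the proof. ∎

### 5.2 Bounding the hitting time

**Lemma 5.2 (The well-conditioned case).** Let $\phi\ge0$ be convex and $1$-Lipschitz on $(Q,\|\cdot\|)$, with $\phi(z^\star)=0$. Suppose $\hat\phi\le\phi\le G\max(\hat\phi,a)$, where $a=\eta/G$. Then Algorithm 1 returns a point with probability at least $1-\delta$. It takes $G^d\operatorname{poly}(d/\eta,\log(G/\delta))$ steps.

*Proof.* Put $\psi(z)=\max(\phi(z),\frac\eta2\|z-z^\star\|)$. The second term is at most $\eta=Ga$, so $\hat\phi\le\psi\le G\max(\hat\phi,a)$. The weight $W=\max(\hat\phi,a)^{-p}$ therefore satisfies
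$$\max(\psi,a)^{-p}\le W\le G^p\psi^{-p}.$$
Let $A=\{\hat\phi\le a\}$, which contains $\{\psi\le a\}$. By Lemma 5.1, $\int g^2W\le\Pi G^p\mathcal E_W(g)$ whenever $g$ vanishes on $A$. Thus $P_A$ has norm at most $1-1/(\Pi G^p)$.

Since $2^{-p}\le W\le a^{-p}$, Cauchy–Schwarz bounds the failure probability after $T$ steps by
$$2^{-d}\int g_T\le\Big(2^{p-d}\int g_T^2W\Big)^{1/2}\le(2/a)^{p/2}e^{-T/(\Pi G^p)}.$$
For the chosen $T$ this is at most $\delta$. Finally, $G^p\le eG^d$. ∎

### 5.3 Rounding the sub-level sets

**Lemma 5.3 (Arbitrary conditioning).** Let $f:\mathcal K\to[0,M]$ be continuous and convex, with $f(x^\star)=0$. Suppose $h\le f\le G\max(h,1)$. Then Algorithm 2 returns a point with $h\le1$ with probability at least $1-\delta$. On every input, its running time is $G^d\operatorname{poly}(d,\log\frac{GMR}{r\delta})$.

*Proof.* The time bound follows from the prescribed numbers of steps and $(G')^d\le eG^d$.

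Define $\Phi(t(x,1))=tf(x)$ for $t\ge0$ and $x\in\mathcal K$, and $\Phi=+\infty$ elsewhere. This function is sublinear and vanishes at $(x^\star,1)$. The set $\mathcal C=\{\Phi\le1\}$ is closed and convex.

Halting inside a test is a success. We may therefore analyze an idealized Step 3 in which the test, instead of halting, accepts exactly when $\Phi(y)\le1$. The real and idealized runs agree until the real one succeeds. The idealized test satisfies
$$\Phi(y)\le1\ \Longrightarrow\ y\text{ is accepted}\ \Longrightarrow\ \Phi(y)\le G. \tag{8}$$

We maintain the invariant that $U$ is invertible and each column has $\Phi\le\frac1{2n^2}$. It holds initially. Given such a $U$, define the gauge
$$\phi(u)=\inf\{s>0:U(\mathbf 1+u/s)\in\mathcal C\}.$$
We have $\Phi(U\mathbf 1)\le\frac1{2n}$, and $\Phi(U(\mathbf 1+u))\le\frac1n$ when $\|u\|\le1$. So $\phi$ is sublinear with $0\le\phi(u)\le\|u\|$, and hence is $1$-Lipschitz. It vanishes on the ray through $U^{-1}(x^\star,1)$, and therefore at a point of some facet of $[-1,1]^n$.

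Let $\|u\|=1$. If $U(\mathbf 1+u/s)$ is rejected, then $\phi(u)\ge s$ by (8). If it is accepted, put $\theta=(1-\frac1{2n})/G$. Convexity gives
$$\Phi(U(\mathbf 1+\theta u/s))\le\tfrac1{2n}+\theta G=1,$$
so $\phi(u)\le s/\theta$. The scale $s_0=1$ is accepted. Apply these two bounds to the first rejected scale and its predecessor, or to the last scale if none is rejected. This gives
$$\hat\phi\le\phi\le G'\max(\hat\phi,\eta/G').$$

By Lemma 5.2, some facet returns a point with probability at least $1-\delta/k_{\max}$. Any returned $u$ has $\phi(u)\le\eta$, so $U(\mathbf 1+u/\eta)\in\mathcal C$. The exchange multiplies $|\det U|$ by $|1+u_i/\eta|/(2n^2)\ge2$, and it preserves the invariant.

Initially $|\det U|=r^d(2n^2M)^{-n}$. With probability at least $1-\delta$ all exchanges take place, and then $|\det U|\ge2^nR^d$. Write the columns as $t_i(x_i,1)$. If every $t_i\le1$, then dividing the first $d$ rows by $R$ and applying Hadamard's inequality would give $|\det U|\le2^{n/2}R^d$. So some $t_i>1$. For this column $h(x_i)\le f(x_i)\le1$, and Step 4 succeeds. ∎

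### 5.4 Hiding a sub-level set in a simplex

Let $\Delta=\{b\in\mathbb R^n:b\ge0,\ \sum b_i=1\}$.

**Lemma 5.4 (An evenly spread homothet).** For every $\rho\in(0,1)$ there is a random $V\in\Delta$ such that
$$\mathbb P((1-\rho)V\le b)\le41\sqrt n\,\rho^d\qquad\text{for all }b\in\Delta.$$

*Proof.* Put $s=1-\rho$. If $sn<1$, then $\rho^d\ge1/e$ and there is nothing to prove.

Otherwise let $Y_1,\dots,Y_n$ be independent, each equal to $0$ with probability $\rho$ and to a standard exponential variable with probability $s$. Their sum $\Sigma$ has mean $sn$ and variance at most $n$, and $\mathbb P(\Sigma=0)\le1/e$. So the event $\{\Sigma>0,\ |\Sigma-sn|\le2\sqrt n\}$ has probability at least $1/3$. Let $V$ have the law of $Y/\Sigma$ conditioned on this event.

For $u\ge0$,
$$\mathbb E\big[e^{Y_i/\rho}1_{\{Y_i\le u\}}\big]=\rho+s\int_0^ue^{sy/\rho}dy=\rho\,e^{su/\rho}.$$
If $sY\le\Sigma b$ and $t-\rho\le\Sigma\le t$, then $Y\le tb/s$. By independence and Markov's inequality, this event has probability at most
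$$e^{-(t-\rho)/\rho}\prod_i\rho\,e^{tb_i/\rho}=e\rho^n.$$
The allowed range of $\Sigma$ is covered by at most $5\sqrt n/\rho$ intervals of length $\rho$. Summing and conditioning gives the bound $15e\sqrt n\,\rho^d$. ∎

**Lemma 5.5 (The hidden minimizer).** For $\rho\in(0,1)$ and $\gamma\in[0,1)$ there is a random $z\in\Delta$, with all $z_i\ge n^{-2}$, such that every $b\in\Delta$ satisfies
$$\mathbb P((1-\rho)z\le b)\le112\sqrt n\,\rho^{(1-\gamma)d}.$$
If $\gamma>0$, then also $\mathbb P(\gamma z\le b)\le1/(\gamma^2d)$.

*Proof.* Let $I$ be a uniform index and put $v=n^{-2}\mathbf 1+\frac dn\gamma e_I$. Let $m=\sum v_i$, $s=1-\rho$ and $\rho'=\rho/(1-sm)\in(0,1)$. Independently of $I$, take $V$ from Lemma 5.4 with parameter $\rho'$. Set $z=v+(1-m)V$.

Given $I$, the inequality $sz\le b$ is equivalent to
$$(1-\rho')V\le\frac{b-sv}{1-sm}.$$
This is impossible unless the right side lies in $\Delta$, so its probability is at most $41\sqrt n\,(\rho')^d$. Moreover,
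$$1-sm\ge(1-s/n)(1-s\gamma)\ge\tfrac dn\,\rho^\gamma.$$
The first claim follows since $(n/d)^d\le e$.

For the second, $\gamma z\le b$ forces $b_I\ge\gamma^2d/n$. At most $n/(\gamma^2d)$ indices have this property. ∎

### 5.5 Saving a factor $e^{\Omega(\sqrt d)}$

This section proves Theorem 4.1(c). Here "poly" means polynomial in $d,\Gamma,R/r,\lambda R/\varepsilon$, and computation between queries is free.

**Reduction to the cube.** Put $f_0=F/\varepsilon$ and $h_0=\max(\hat F-\beta,0)/((1+\alpha)\varepsilon)$. By (1),
$$0\le h_0\le f_0\le\tfrac{1+\alpha}{1-\alpha}h_0+\omega.$$
Let $C=d+\lambda R/\varepsilon$ and $t_x=\min\{t\ge1:x/t\in\mathcal K\}$. Define on $\mathbb R^d$
$$f(x)=t_xf_0(x/t_x)+C(t_x-1),$$
and define $h$ from $h_0$ in the same way.

The expression $tf_0(x/t)+C(t-1)$ is jointly convex on the convex set $\{t\ge t_x\}$. It is nondecreasing in $t$, because $f_0\ge0$ and $C\ge\lambda R/\varepsilon$. So $f$ is a partial minimum of a convex function and is convex. Since $0\le f(x)\le3C(1+|x|/r)$, it is $(3C/r)$-Lipschitz. Since $C\ge d$, we also have $h\le f\le\kappa h+\omega$, where $\kappa=(1+\frac1d)\frac{1+\alpha}{1-\alpha}$.

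Set $\eta=r/(3CR\sqrt d)$, $a=(1-\omega)\eta/\kappa$ and $z^\star=x^\star/R$. On $Q$ define
$$\hat\phi(z)=\eta h(Rz),\qquad\psi(z)=\max\big(\eta f(Rz),\tfrac\eta2\|z-z^\star\|\big).$$
Then $\psi$ satisfies the hypotheses of Lemma 5.1, and
$$\hat\phi\le\psi\le\kappa\max(\hat\phi,a)+\omega\eta. \tag{9}$$
It suffices to find $z$ with $\psi(z)\le\eta$, since then $F(Rz/t_{Rz})\le\varepsilon$. By (9), any point with $\hat\phi\le a$ will do.

**Parameters and weights.** We use the chains of Section 3.2 with this $a$ and with $p=d+1$. Put
$$\zeta=\frac1{80C_0\sqrt d},\quad\eta_1=(1+\omega\zeta)\eta,\quad a_1=\frac{\eta_1-\omega\eta}\kappa\in[a,\eta],\quad\xi=e^{-\omega^2\zeta p/3}.$$
Let $N=(\eta/a)^p\le4\Gamma^{d+1}$ and $N_1=(\eta_1/a_1)^p$. Then
$$\frac{N_1}N=\Big(1-\frac{\omega^2\zeta}{1+\omega\zeta-\omega}\Big)^p\le\xi^3. \tag{10}$$
Define
$$w=\max(\psi,a_1)^{-p},\qquad w_1=\max(\hat\phi,a_1)^{-p},\qquad w_2=\max(\hat\phi,a)^{-p}.$$
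By (9), $w\le w_1\le N_1w$ and $w_1\le w_2\le Nw$. Put $m=w(Q)$, $Z=w_1(Q)\in[m,N_1m]$ and $\pi_1=w_1/Z$. Write $\bar g=\frac1m\int gw$. Finally, (9) gives
$$\{\psi\le a_1\}\ \subseteq\ S:=\{\hat\phi\le a_1\}\ \subseteq\ L_0:=\{\psi\le\eta_1\}.$$

**Lemma 5.6 (Estimating weights).** There is a known $\Lambda=\mathrm{poly}$, at least the constant $\Pi$ of Lemma 5.1, such that for all $g$
$$\pi_1\big((g-\bar g)^2\big)\le\Lambda N_1\,\mathcal E_{w_1}(g)/Z. \tag{11}$$
Call a trajectory of the $w_1$-chain of length $\lceil32\Lambda N_1/\xi^2\rceil$, started from $\pi_1$, a *run*. If $0\le\chi w_1\le Bw$, then with probability at least $3/4$ the average of $\chi$ over a run is within $\xi Bm/Z$ of $\pi_1(\chi)$.

*Proof.* Consider the $w$-chain and its smallest scale $\sigma\in(\frac a{4p},\frac a{2p}]$. A proposal at this scale is accepted with probability at least $1/4$. By (3), the transition laws from two points within distance $\sigma/d$ overlap by at least $\frac1{8J}$.

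Given a set $A$, let $A_1\subseteq A$ and $A_2\subseteq A^c$ consist of the points whose probability of crossing to the other side is below $\frac1{16J}$. Let $A_3$ be the rest. Then $\operatorname{dist}(A_1,A_2)\ge\sigma/d$. Either $A_3$ contains half the weight of $A$ or of $A^c$, or (K1) applies to sets $A_1,A_2$ that retain half of these weights. In both cases
$$w(A_3)\ge\frac\sigma{4d^{3/2}}\min(w(A),w(A^c)).$$
The flow from $A$ to $A^c$ is at least $w(A_3)/(32J)$. By (K2),
$$\int(g-\bar g)^2w\le\Lambda\,\mathcal E_w(g)\le\Lambda\,\mathcal E_{w_1}(g)$$
for some $\Lambda=\mathrm{poly}$. This implies (11).

Using Cauchy–Schwarz and $Z\le N_1m$, we obtain
$$|\operatorname{Cov}_{\pi_1}(g,\chi)|\le\frac BZ\int|g-\bar g|\,w+\frac{Bm}Z|\pi_1(g-\bar g)|\le\frac{2Bm}Z\sqrt{\Lambda N_1\,\mathcal E_{w_1}(g)/Z}.$$
Let $P$ be the operator of the $w_1$-chain and put $\chi_0=\chi-\pi_1(\chi)$. Since $P$ has nonnegative spectrum, a stationary average of length $T$ has variance at most
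$$\frac2T\langle\chi_0,(I-P)^{-1}\chi_0\rangle_{\pi_1}=\frac2T\sup_g\frac{\operatorname{Cov}_{\pi_1}(g,\chi)^2}{\mathcal E_{w_1}(g)/Z}\le\frac{8\Lambda N_1}T\Big(\frac{Bm}Z\Big)^2.$$
Chebyshev's inequality completes the proof. ∎

By (11), the $w_1$-chain has spectral gap at least $1/(\Lambda N_1)$. The uniform distribution has density at most $(2/a)^p$ with respect to $\pi_1$. So polynomially many independent samples from $\pi_1$ cost $N_1\cdot\mathrm{poly}$ queries, with total variation error at most $1/20$ altogether. We count this error as a failure probability and treat the samples as exact.

**Step 1: collect points.** By (9), Lemma 5.2 applies to $\psi$ with parameters $\eta_1$ and $G=\eta_1/a_1$. Use it, with $\delta=1/40$, to find a point of $S$. Let $X$ consist of this point and all points of $S$ visited in $O(d\log d)$ independent runs.

Let $\mathcal A$ be the set of averages of $1600n^2$ points of $X$, with repetitions allowed. For $v\in\mathcal A$ define
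$$E_v=\{z\in Q:\ v\in\zeta z+(1-\zeta)\operatorname{conv}X\}.$$
Since $\operatorname{conv}X\subseteq L_0$ and $\eta_1-a_1\ge\omega\eta$, convexity shows that
$$E_v\cap\{\psi\le a_1\}\ne\emptyset\ \Longrightarrow\ \psi(v)\le\zeta a_1+(1-\zeta)\eta_1\le\eta. \tag{12}$$

**Lemma 5.7 (A good center exists).** Let $k=\lceil4\sqrt d\rceil$. With probability at least $19/20$, some $v\in\mathcal A$ satisfies $w_2(S\setminus E_v)\le(k+1)\xi Nm$.

*Proof.* Given a convex body, use affine coordinates in which its uniform distribution has mean $0$ and identity covariance. A *cap* is its intersection with $\{\langle u,z\rangle\ge1/10\}$ for a unit vector $u$. By (K3), each cap contains at least a quarter of the volume.

Starting from $L_0$, repeatedly remove a cap $H$ of the current body with $w(S\cap H)\le\xi m$, and take the closure. Stop when there is no such cap, or after $k$ removals. The final body $L$ does not depend on the algorithm's randomness, and $w(S\setminus L)\le k\xi m$. We claim that with the stated probability some $v\in\mathcal A$ has
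$$\operatorname{vol}(L\setminus E_v)\le e^{-\sqrt d}\operatorname{vol}(L_0). \tag{13}$$
If there were $k$ removals, every $v$ works, because $(3/4)^k\le e^{-\sqrt d}$.

Otherwise every cap $H$ of $L$ has $w(S\cap H)>\xi m$. Apply Lemma 5.6 with $\chi=1_{S\cap H}\,w/w_1$ and $B=1$. It shows that each run visits $S\cap H$ with probability at least $3/4$.

Work in the coordinates of $L$, and fix a $\frac1{20n}$-net of the unit sphere of size $e^{O(d\log d)}$. With probability at least $39/40$, the set $X$ meets the cap of every direction in the net. Points of $L$ have norm at most $n$, so $\operatorname{conv}(X\cap L)\supseteq B(0,1/20)$.

In particular, some distribution on $X\cap L$ has mean $0$. The average of $1600n^2$ independent samples from it has mean square norm at most $1/1600$. So some $v\in\mathcal A$ has $|v|\le1/40$; this is Maurey's sampling argument. If $z\in L$ and $|z|\le C_0\sqrt d$, then $|v-\zeta z|/(1-\zeta)\le1/20$, so $z\in E_v$. Now (K3) gives (13).

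Finally, $\operatorname{vol}(L_0)\le\eta_1^pm$ and $\zeta p\le\sqrt d/40$. Hence
$$w_2(S\setminus E_v)\le Nw(S\setminus L)+a^{-p}e^{-\sqrt d}\eta_1^pm\le\big(k\xi+e^{\zeta p-\sqrt d}\big)Nm\le(k+1)\xi Nm.\qquad∎$$

**Step 2: choose a center.** For each $v\in\mathcal A$, the function $\chi_v=1_{S\setminus E_v}\,w_2/w_1$ can be computed from oracle values. It satisfies Lemma 5.6 with $B=N$, and $\pi_1(\chi_v)=w_2(S\setminus E_v)/Z$.

Make $O(1+\log|\mathcal A|)=\mathrm{poly}$ fresh runs. Estimate each $\pi_1(\chi_v)$ by the median of its averages over these runs. With probability at least $19/20$, all estimates are within $\xi Nm/Z$ of the true values. Choose $v$ with the smallest estimate. By Lemma 5.7,
$$w_2(S\setminus E_v)\le N_0m,\qquad N_0:=(k+3)\xi N\ge N_1. \tag{14}$$

**Step 3: search the remainder.** For each power of two $s\in[\frac1{2N_0},1]$, run the chain with weight
$$W=w_1+s\,w_21_{S\setminus E_v}$$
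from $\pi_1$ for $T=\lceil900\Lambda N_0\rceil$ steps. If a point with $\hat\phi\le a$ is found, output it. Otherwise output $v$.

**Lemma 5.8 (Success of the search).** If (14) holds and $\psi(v)>\eta$, then Step 3 finds a point with $\hat\phi\le a$ with probability at least $9/10$.

*Proof.* One of the values tried satisfies $\frac Z{2N_0m}\le s\le\frac Z{N_0m}$. For this value, $W(Q)\le2Z$.

By (12), $\{\psi\le a_1\}\subseteq S\setminus E_v$. On $\{\psi\le a_1\}$ we thus have $W\ge sw_2$, and elsewhere $W\ge w=\psi^{-p}$. Hence $W\ge s\max(\psi,a)^{-p}$ everywhere.

Let $g=g_T$ be the probability of avoiding $\{\hat\phi\le a\}$. Lemma 5.1, applied to $W/s$, gives
$$\bar g^2\le\frac1m\int g^2w\le\frac{\Lambda\,\mathcal E_W(g)}{sm}\le\frac{2\Lambda N_0\,\mathcal E_W(g)}Z.$$
Combine this with (11), using $W\ge w_1$, and then with (4):
$$\pi_1(g)\le\bar g+|\pi_1(g-\bar g)|\le3\sqrt{\Lambda N_0\,\mathcal E_W(g)/Z}\le3\sqrt{\Lambda N_0/T}\le\tfrac1{10}.\qquad∎$$

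### 5.6 Proof of Main Result (Theorem 4.1)

**Part (a).** Put $f_1=(1+\alpha)(F-F^\star)\le4\lambda R$ and $h_1=\hat F-F^\star-\beta$. By (1),
$$h_1\le f_1\le\tfrac{1+\alpha}{1-\alpha}(h_1+2\beta)\le\Gamma\max(h_1,a_0).$$
Condition (2) says that $h_1(\hat x)\le a_0$.

Suppose an epoch starts at a point with $h_1(x)>a_0$. For one of the guesses, $D=h_1(x)-\gamma$ satisfies $0\le D\le\frac\gamma{4n}\le\frac\ell{2n}$. The corresponding oracle is $h=(h_1-D)/t$. With $f=f_1/t\le M$,
$$h\le f\le\Gamma\max\Big(h+\frac Dt,\frac\ell t\Big)\le\frac{2n}{2n-1}\Gamma\max(h,1).$$
By Lemma 5.3, except with the allotted failure probability, this call returns a point at which
$$h_1\le t+D\le\ell\le\max(h_1(x)/2,a_0).$$
The other calls cannot increase the best value. So (2) holds after the last epoch with probability at least $1-\delta$.

There are $O(d\log^2(4\lambda R/a_0))$ calls. Each has $G^d\le e\Gamma^d$ and $M\le8\Gamma\lambda R/\varepsilon$, which gives the running time.

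**Part (b).** The claims are trivial if $\Gamma=1$, so assume $\Gamma>1$. Inscribe a regular simplex $\mathcal S$ in $B(0,r)$. Let $b(x)$ be the vector of barycentric coordinates with respect to $\mathcal S$; each coordinate is $(1/r)$-Lipschitz.

Fix $t\in[\varepsilon,2\Gamma\varepsilon]$ and $\gamma\in[0,1)$. Put $\rho=1/\Gamma(t)$ and draw $z$ from Lemma 5.5. Define
$$F(x)=t\max\Big\{1-\min_i\frac{b_i(x)}{z_i},\ \ 1-n^2\min_ib_i(x)\Big\}.$$
This function is convex on $\mathbb R^d$, with Lipschitz constant at most $tn^2/r\le\lambda$. Outside $\mathcal S$ the second term attains the maximum, so there $F$ exceeds $t$ and does not depend on $z$. On $\mathcal S$ the first term attains the maximum and $0\le F\le t$, with $F=0$ where $b(x)=z$. For $u\in[0,1]$,
$$F(x)\le(1-u)t\iff uz\le b(x). \tag{15}$$

Let $H=\{F\le\rho t\}\subseteq\mathcal S$. Define $\hat F=(1-\alpha)t-\beta$ on $\mathcal S\setminus H$, and $\hat F=(1-\alpha)F-\beta$ elsewhere. This oracle satisfies (1), because on $\mathcal S\setminus H$
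$$(1-\alpha)F-\beta\le(1-\alpha)t-\beta=(1+\alpha)\rho t+\beta\le(1+\alpha)F+\beta.$$
Off $H$, it agrees with a reference oracle that is constant on all of $\mathcal S$ and does not depend on $z$.

Fix the algorithm's randomness and run it against the reference oracle. This fixes at most $T$ queries and an output. The true run is identical unless one of these queries lies in $H$. By (15) and Lemma 5.5, each fixed point lies in $H$ with probability at most $\theta=112\sqrt n\,\rho^{(1-\gamma)d}$. We average over the algorithm's randomness in three cases.

- *Problem 2.* Take $\gamma=0$ and $t>\varepsilon$. We have $\min\hat F=-\beta$, while $\hat F\ge(1-\alpha)t-\beta$ off $H$. So a correct output lies in $H$, and $(T+1)\theta\ge2/3$. Letting $t\downarrow\varepsilon$ gives (5).
- *Problem 1 with $\beta=0$.* Take $\gamma=0$ and $t=\Gamma\varepsilon$. Then $H=\{F\le\varepsilon\}$, so again $(T+1)\theta\ge2/3$.
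- *Problem 1 in general.* Take $\gamma=2/\sqrt d$ and $t=\varepsilon'$. By (15) with $u=\gamma$ and Lemma 5.5, the reference output is correct with probability at most $1/4$. Hence $T\theta+1/4\ge2/3$, which gives (6).

The last case also explains the restriction on the noise levels. If they are fixed with $(1-\alpha)\varepsilon<2\beta$ and $\alpha<1$, then $(1-\alpha)\varepsilon'\le2\beta$ for large $d$. The reference oracle is then valid for every $z$, so no algorithm succeeds with probability above $1/4$. For $\alpha\ge1$, the oracle $\hat F=0$ has the same effect. These instances need only $\lambda r\ge2n^2\varepsilon$.

**Part (c).** Run Steps 1–3 of Section 5.5. By Lemmas 5.7 and 5.8, the output has $\psi\le\eta$ except with probability at most $\frac3{20}+\frac1{10}<\frac13$. By (10), the number of queries is at most
$$(N_1/\xi^2+N_0)\cdot\mathrm{poly}\le\xi N\cdot\mathrm{poly}\le\Gamma^d\,e^{-\omega^2\sqrt d/(240C_0)}\cdot\mathrm{poly}.\qquad∎$$
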